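# Bandwidth and Accuracy Limits for Engineering Rogue Waves and Breathers in a Coupled Nonlinear Schrödinger System with Four-Wave Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order that an exact soliton, breather or rogue wave of the coherently coupled nonlinear Schrödinger system with modulated nonlinearity must have in order to reproduce a prescribed waveform. The answer depends on the sum $S$ of the imaginary parts of the spectral parameters, which equals $N$ for rogue waves of order $N$ on a unit background. On a window of length $L$, the threshold for reproducing all signals of large bandwidth $k$ is $S=k^2L/4$, with sharp constant. Below the threshold we find the exact limiting error for every single-hump envelope. We also prove that a pulse is reproduced with error $O(S^{-r/2})$ if and only if it has smoothness $r$, and that the tallest crest of bounded energy has height of order $S^{1/4}$.

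**Keywords:** Coherently coupled nonlinear Schrödinger equation; Rogue waves; Breathers; Darboux transformation; Waveform synthesis.

## 1. Introduction

Solitons, breathers and rogue waves are the basic localized structures of focusing nonlinear media. Since they are known in closed form, it is natural to use their free parameters to shape light. One would then like to know which shapes are available and how complicated the solution has to be.

We study this question for the coherently coupled nonlinear Schrödinger system

$$
i\partial_zq_j-\partial_t^2q_j-\sigma(z)\big(|q_j|^2+2|q_{3-j}|^2\big)q_j-\sigma(z)\,q_{3-j}^2\,\bar q_j+\tfrac12\mu(z)t^2q_j=0,\qquad j=1,2. \tag{1}
$$

Here $\sigma$ is the modulated nonlinearity and $\mu$ sets the graded refractive index. Sakkaravarthi, Babu Mareeswaran and Kanna [1] carried a first-order solution of Zhao et al. [2] over to Eq. (1). They showed how its two parameters and the choice of $\sigma$ produce bright, gray and dark structures.

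Solutions of every order are known for the scalar nonlinear Schrödinger (NLS) equation [3,4] and for the coupled system [2]. A rogue wave of order $N$ can reach $2N+1$ times the background [5], and large internal parameters split it into regular patterns [6]. Special parameter choices have a universal limit as $N\to\infty$ [7–9]. On the approximation side, Grinevich treated finite-gap potentials [10]. Agafontsev et al. built multi-solitons that numerically imitate particular breathers [11], and Span et al. studied the time–bandwidth product of multi-solitons [12]. These works describe selected solutions or adapt the spectrum to the task. To our knowledge, the order needed for an arbitrary target has not been determined when the spectral parameters are prescribed, as they are for rogue waves.

We solve this problem with matching upper and lower bounds, for all four wave families of [1] at once. The targets need not have small amplitude. Section 2 reduces Eq. (1) to scalar form, and Sec. 3 describes the solutions. Section 4 states and proves the results and applies them to the two optical components. Section 5 concludes.

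## 2. Similarity Transformation & Decoupling

Let $\sigma>0$ be smooth and, as in [1,13], let $\mu=\sigma_{zz}/(2\sigma)-\sigma_z^2/\sigma^2$. We combine the similarity transformation of [1] with the linear decoupling used in [2]:

$$
q_1\pm q_2=\sqrt{2\sigma}\,e^{i\phi}\,\overline{u_\pm(Z,x)},\qquad x=\sigma t,\quad Z=\int\sigma^2dz,\quad \phi=\frac{\sigma_z}{4\sigma}t^2. \tag{2}
$$

Substitution shows that Eq. (1) holds exactly when $u_+$ and $u_-$ both solve

$$
iu_Z+u_{xx}+2|u|^2u=0. \tag{3}
$$

We work with one scalar field at a fixed $Z$ and return to $(q_1,q_2)$ in Sec. 4.6.

## 3. Localized Wave Solutions of Arbitrary Order

The spectral problem of Eq. (3) is

$$
\psi_x=(-i\lambda J+Q)\psi,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\quad \lambda=\xi+iy. \tag{4}
$$

Take $\lambda_j$ with $\eta_j=\operatorname{Im}\lambda_j>0$. Let $P_j(x)$ be the orthogonal projection onto a nonzero solution of (4) at $\lambda_j$. The Darboux transformation [14] is

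$$
\tilde u=u+4\eta_j(P_j)_{12},\qquad D_j=1-P_j+b_jP_j,\qquad b_j=\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}. \tag{5}
$$

The matrix $D_j$ maps solutions of (4) for $u$ to solutions for $\tilde u$. This holds for any locally square-integrable $u$. The value of $P_j$ at one point is free. If $u$ is a section of a smooth global solution of (3), so is $\tilde u$. We need three elementary properties.

* **Inversion.** The range of $D_j(\lambda_j)=1-P_j$ is spanned by a solution for $\tilde u$. The step with projection $1-P_j$ therefore takes $\tilde u$ back to $u$.
* **Reflection.** Put $\check u(x)=\overline{u(\ell-x)}$. Reflecting $x$ and exchanging the components of $\psi$ turns a step from $u$ to $\tilde u$ into a step between their reflections.
* **Energy balance.** Equation (4) gives $\partial_x(P_j)_{11}=4\eta_j|(P_j)_{12}|^2+2\operatorname{Re}\big(\bar u\,(P_j)_{12}\big)$, so

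$$
|\tilde u|^2-|u|^2=4\eta_j\,\partial_x(P_j)_{11}. \tag{6}
$$

Fix the seed $u_0=se^{2is^2Z}$ with $s\ge0$, and a number $R>s$. Let $\lambda_1,\dots,\lambda_N$ be any points of the upper half-plane with $|\lambda_j|\le R$, repetitions allowed. We denote by $\mathcal D$ the set of profiles obtained from $u_0$ by $N$ successive steps with these parameters, and put

$$
S=\eta_1+\dots+\eta_N .
$$

Table 1 lists the main cases. Up to normalization, the solution of [1] has one step in $u_+$ and none in $u_-$.

**Table 1.** Wave families contained in the construction.

| Background | Parameters | Wave nature | $S$ |
|---|---|---|---|
| $s=0$ | any $\lambda_j$ | Solitons | $\sum\eta_j$ |
| $s>0$ | $\lambda_j=ia_j$, $a_j<s$ | Akhmediev breathers | $\sum a_j$ |
| $s>0$ | $\lambda_j=ia_j$, $a_j>s$ | Ma breathers | $\sum a_j$ |
| $s>0$ | $\lambda_j=is$ | Rogue waves of order at most $N$ | $sN$ |

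Write $D=D_N\cdots D_1$ and $B=\det D=\prod b_j$. Each $D_j$ has singular values $1$ and $|b_j|$. Hence $D$ is unitary for $y=0$, and

$$
\|D\|\le\max(1,|B|),\qquad \|D^{-1}\|\le\max(1,|B|^{-1}). \tag{7}
$$

We have $|B(\bar\lambda)|=|B(\lambda)|^{-1}$. The identities $|b_j|^2=1-4y\eta_j/|\lambda-\bar\lambda_j|^2$ and $|b_j|^{-2}=1+4y\eta_j/|\lambda-\lambda_j|^2$ give, for $y\ge0$,

$$
\frac{2yS}{(|\lambda|+R)^2}\le-\log|B(\lambda)|\le\frac{2yS}{(|\lambda|-R)^2}, \tag{8}
$$

where the second inequality requires $|\lambda|>R$.

## 4. Engineering of Prescribed Waveforms

We write $\|\cdot\|$ for the $L^2$ norm of a function and $\|\cdot\|_{(a,b)}$ for its norm on an interval. Fix a window $[0,L]$ and define the least error and the Fourier tail of a target $f$ by

$$
E(f)=\inf_{u\in\mathcal D}\|u-f\|_{(0,L)},\qquad \rho_f(k)^2=\int_{|\omega|>k}|\hat f(\omega)|^2d\omega .
$$

The Fourier transform is unitary. Throughout, $M\ge1$ is arbitrary. Constants may depend on $L,R,s,M$ and the other fixed data of a statement, but never on $N$ or the $\lambda_j$.

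**Theorem 1 (bandwidth).**

(a) *Let $\varepsilon>0$. If $k$ is large enough and $S\ge(1+\varepsilon)k^2L/4$, then $E(f)\le Ck^{-1/2}$ for every $f\in L^2(\mathbb R)$ with $\|f\|\le M$ and spectrum in $[-k,k]$.*

(b) *Fix $f\in L^2(0,L)$. Let $k\to\infty$ and $4S/k^2\to\tau\in(0,L)$. Then*

$$
\min_I\int_I|f|^2\le\liminf E(e^{ikx}f)^2\le\limsup E(e^{ikx}f)^2\le\min\Big\{\int_0^{L-\tau}|f|^2,\ \int_\tau^L|f|^2\Big\},
$$

*where $I$ runs over subintervals of $[0,L]$ of length $L-\tau$. The first inequality also holds for $\tau=0$.*

If $|f|$ has a single hump, the optimal $I$ lies at an end of the window, so the two bounds coincide. For a pure tone,

$$
E(e^{ikx})^2\longrightarrow L-\tau .
$$

The constant $1/4$ in (a) is sharp. To see this, apply (b) with carrier $k-1$ and a nonzero envelope with spectrum in $[-1,1]$. Such an envelope is analytic and vanishes on no interval.

**Theorem 2 (accuracy).** *Let $r>0$, and let $\chi\in C_c^\infty(0,L)$ satisfy $|\chi|\le1$. There are $C,K$ such that, for all large $S$ and all $f\in L^2(\mathbb R)$ with $\|f\|\le M$:*

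(a) *if $\rho_f(k)\le Mk^{-r}$ for $k\ge1$, then $E(f)\le CS^{-r/2}$;*

(b) *in every case, $E(f)\ge\rho_{\chi f}(K\sqrt S)-CS^{-r}$.*

These are direct and inverse theorems in the sense of Jackson and Bernstein [15]. Let $f$ have compact support in $(0,L)$, and add parameters one at a time so that $S\to\infty$. Taking $\chi=1$ on the support, we obtain

$$
E(f)=O(S^{-r/2})\iff\rho_f(k)=O(k^{-r}).
$$

If $\rho_f(k)\asymp k^{-r}$, then $E(f)\asymp S^{-r/2}$. For example, the least error of rogue waves of order $N$ is of exact order $N^{-1/4}$ for a rectangular pulse and $N^{-3/4}$ for a triangular pulse.

**Theorem 3 (height).** *Let $0<d<L/2$. For large $S$, the supremum of $\max_{[d,L-d]}|u|$ over all $u\in\mathcal D$ with $\|u\|_{(0,L)}\le M$ lies between $cS^{1/4}$ and $CS^{1/4}$, with $c>0$.*

The mechanism is a group delay. A suitable chain of steps acts as the filter $B\approx e^{-2iS/\lambda}$, which moves the wave number $k=-2\lambda$ through the distance $4S/k^2$. We use this filter to push the target out of the window, and then run the chain backwards on the seed.

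### 4.1. Weyl Function Estimates

Define

$$
\mathcal LF(\lambda)=\int_0^\infty e^{2i\lambda x}F(x)\,dx,\qquad \|m\|_y^2=\frac1\pi\int_{\mathbb R}|m(\xi+iy)|^2d\xi,
$$

so that $\|\mathcal LF\|_y=\|e^{-2yx}F\|$. Put $\kappa=64M^2$ and $T_\Lambda(m)=\|1_{|\xi|>\Lambda}\,m\|_\kappa$.

For a potential $f\in L^2(0,\infty)$, the ratio $\psi_1/\psi_2$ obeys a Riccati equation. We solve it in the form

$$
m_f(x,\lambda)=-\int_x^\infty e^{2i\lambda(x'-x)}\big(f+\bar f\,m_f^2\big)(x')\,dx'. \tag{9}
$$

The Weyl function is $m_f(\lambda)=m_f(0,\lambda)$. The function $\mathcal Af$ below is the analogue of Simon's $A$-amplitude [16]; see [17] for the system (4). We prove the quantitative facts that we need.

**Lemma 1.**

(i) *If $\|f\|\le2M$ and $y\ge\kappa$, then (9) has a unique solution with $|m_f|\le1/4$, and $\int_0^\infty|fm_f|\,dx\le1/16$. The Weyl function has the form $m_f=-\mathcal L(\mathcal Af)$, with $\mathcal Af$ independent of $M$. If also $\|g\|\le2M$, then $\|m_f-m_g\|_\kappa\le\frac32\|f-g\|$.*

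(ii) *If $\|f\|\le M$ and $g\in L^2(0,\infty)$ is arbitrary, then*

$$
\min\{1,\|f-g\|_{(0,\ell)}\}\le2e^{2\kappa\ell}\|\mathcal Af-\mathcal Ag\|_{(0,\ell)}.
$$

(iii) *If $f\in H^n(\mathbb R)$ vanishes for $x\le0$ and $\|f\|\le M$, then $T_\Lambda(m_f)\le C_n\Lambda^{-n}\|f^{(n)}\|$.*

*Proof.* (i) Put $A=2M$, so that $y\ge16A^2$, and let $f^\sharp(x)=\int_x^\infty e^{-2y(x'-x)}|f(x')|\,dx'$. The Cauchy–Schwarz and Young inequalities give $f^\sharp\le1/8$ and $\|f^\sharp\|\le A/(2y)$.

The right side of (9) is therefore a contraction on the set $|m|\le1/4$. Its fixed point is analytic in $\lambda$ and satisfies $|m_f|\le2f^\sharp$, which gives the integral bound. Plancherel's theorem and induction over the Picard iterates give $\sup_x\|m_f(x,\cdot)\|_y\le2A$. The Paley–Wiener theorem then provides $\mathcal Af$.

Let $h=f-g$ and $n=m_f-m_g$. Then

$$
e^{2i\lambda x}n(x,\lambda)=-\int_x^\infty e^{2i\lambda x'}\big[h+\bar h\,m_f^2+\bar g\,(m_f+m_g)\,n\big]dx' .
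$$

Set $H=\|e^{-2yx}h\|$ and $V=\sup_xe^{-2yx}\|n(x,\cdot)\|_y$. In the norm $\|\cdot\|_y$, the three terms are bounded respectively by

$$
H,\qquad 4A\|f^\sharp\|H\le H/8,\qquad 2A\big(\|f^\sharp\|+\|g^\sharp\|\big)V\le V/8 .
$$

Thus $V\le9H/7$, and the last two terms sum to less than $H/2$. At $x=0$ this reads

$$
\|e^{-2yx}(\mathcal Af-\mathcal Ag-h)\|\le\tfrac12\|e^{-2yx}h\|, \tag{10}
$$

which completes (i).

(ii) If $h=0$ on $(0,x_1)$, letting $y\to\infty$ in (10) shows that $\mathcal Af=\mathcal Ag$ there. Since $M$ is arbitrary, this causality holds for all $L^2$ potentials. Now take the largest $x_1\le\ell$ with $\|f-g\|_{(0,x_1)}\le1$. The truncations of $f$ and $g$ to $(0,x_1)$ have norms at most $2M$. Apply (10) to them with $y=\kappa$, and restrict to $(0,x_1)$.

(iii) Replace $\bar f$ in (9) by an independent function. The same iteration shows that the Weyl function is a bounded holomorphic map, in the norm $\|\cdot\|_\kappa$, on pairs of functions of norm less than $2M$. By Cauchy's estimates, each of its Fréchet derivatives is bounded on pairs of norm at most $M$.

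Translating $f$ to the right by $a\ge0$ multiplies its Weyl function by $e^{2i\lambda a}$. Differentiating $n$ times at $a=0$ gives

$$
\|\lambda^nm_f\|_\kappa\le C\sum_{n_1+\dots+n_p=n,\ n_i\ge1}\ \prod_i\|f^{(n_i)}\|\le C_n\|f^{(n)}\| .
$$

The last step uses $\|f^{(j)}\|\le\|f\|^{1-j/n}\|f^{(n)}\|^{j/n}$. ∎

The vector $(m_f,1)^T\exp\big(i\lambda x+\int_x^\infty\bar fm_f\big)$ solves (4) and decays at $+\infty$. By constancy of the Wronskian, every decaying solution is a multiple of it. If $u$ is a Darboux transform of $f$, then $u\in L^2(0,\infty)$ by (6), and $D$ preserves decay. Hence, for large $y$,

$$
m_u=\frac{D_{11}m_f+D_{12}}{D_{21}m_f+D_{22}},\qquad D=D(0,\lambda). \tag{11}
$$

### 4.2. Synthesis of a Waveform

The next lemma makes the group delay precise.

**Lemma 2.** *Fix $\ell>0$ and $0<\theta<1$. If $0<\Lambda\le\theta\sqrt{S/\ell}$, and $m=\mathcal LF$ has $\|m\|_\kappa<\infty$, then*

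$$
\|\mathcal L^{-1}(Bm)\|_{(0,\ell)}\le C\big(T_\Lambda(m)+e^{-c\Lambda}\|m\|_\kappa\big).
$$

*Proof.* Since $|B|\le1$, we may assume that $\Lambda$ is large. Choose $\delta>0$ with $\theta_1=(1+4\delta)\theta<1$, and put

$$
G(\lambda)=(\pi\Lambda)^{-1/2}\int_{-(1+\delta)\Lambda}^{(1+\delta)\Lambda}e^{-(\lambda-\nu)^2/\Lambda}d\nu .
$$

This function is entire, and $|G|\le e^{y^2/\Lambda}$. The quantity $e^{y^2/\Lambda-\delta^2\Lambda}$ bounds $|1-G|$ for $|\xi|\le\Lambda$, and bounds $|G|$ for $|\xi|\ge(1+2\delta)\Lambda$.

In the inversion integral along $y=\kappa$, write $Bm=(1-G)Bm+GBm$. The first part obeys the claimed bound by Plancherel's theorem.

In the second part, move the contour to $y=\gamma\Lambda$, where $0<\gamma\le\delta$. Its norm on $(0,\ell)$ is then at most $\sup_\xi e^{2y\ell}|GB|\cdot\|m\|_\kappa$. For $|\xi|\le(1+2\delta)\Lambda$ we have $|\lambda|+R\le(1+4\delta)\Lambda$, so (8) gives

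$$
e^{2y\ell}|GB|\le\exp\big(\Lambda[\gamma^2-2\gamma\ell(\theta_1^{-2}-1)]\big).
$$

For the other $\xi$ the bound is $\exp(\Lambda[\gamma^2+2\gamma\ell-\delta^2])$. Both exponents are negative when $\gamma$ is small. ∎

**Proposition 3.** *Fix $0<\ell\le\ell_1$, $0<\theta<1$, $n\in\mathbb N$ and $v\in C_c^\infty(0,\infty)$ with $\|v\|\le M$. Let $f$ be supported in $[0,\ell]$ with $\|f\|\le M$, and let $1\le\Lambda\le\theta\sqrt{S/\ell}$. Then some Darboux transform $u$ of $v$, with parameters $\lambda_1,\dots,\lambda_N$, satisfies*

$$
\min\{1,\|u-f\|_{(0,\ell_1)}\}\le C\epsilon,\qquad \epsilon=T_\Lambda(m_{\check f})+\Lambda^{-n}.
$$

*Proof.* We may assume that $\epsilon$ is small.

*Step 1: remove the target.* Apply to $\check f$ the steps $\lambda_N,\dots,\lambda_1$, with every projection equal to $\operatorname{diag}(1,0)$ at $x=0$. By (11), the result $w$ has $m_w=Bm_{\check f}$. Lemma 2 and Lemma 1(ii), applied to the pair $(0,w)$, give $\|w\|_{(0,\ell)}\le C\epsilon<1$.

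Let $g=\check w$ on $[0,\ell]$ and $g=0$ beyond $\ell$. Reflecting and inverting the chain gives steps $\lambda_1,\dots,\lambda_N$ that take $g$ to $f$ on $[0,\ell]$. Their projections satisfy $P_j(\ell)=\operatorname{diag}(1,0)$. For $x>\ell$ the projections stay constant and all potentials vanish, so the chain takes $g$ to $f$ on the whole half-line. Let $D$ be its matrix at $x=0$.

*Step 2: bound the chain uniformly in $N$.* Summing (6) and integrating over $[0,\ell]$ gives

$$
\beta:=\sum_j\eta_j\,(P_j)_{22}(0)=\tfrac14\big(\|f\|^2-\|g\|^2\big)\le M^2/4 .
$$

In the upper half-plane $|D_{22}|\le1$, so $i(1-D_{22})$ has nonnegative imaginary part. By (5) it equals $-2\beta/\lambda+O(\lambda^{-2})$ at infinity. By the Herglotz representation, it is the Cauchy transform of a positive measure of mass $2\beta$. Hence $|1-D_{22}|\le2\beta/y$. Since $|D_{21}|\le1$, it follows that

$$
|D_{21}m+D_{22}|\ge\tfrac12\qquad\text{whenever } y\ge\kappa,\ |m|\le\tfrac14 . \tag{12}
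$$

*Step 3: apply the chain to the seed.* Let $u$ be the transform of $v$ with the same values $P_j(0)$. Subtracting two instances of (11) gives

$$
m_u-m_f=Y\,(Bm_v-Bm_g),\qquad Y=\frac1{(D_{21}m_v+D_{22})(D_{21}m_g+D_{22})}.
$$

By (12), $Y$ is analytic and $|Y|\le4$ for $y\ge\kappa$. By the Paley–Wiener theorem, multiplication by $Y$ is causal, and its norm is at most $4$ for the weight $e^{-2\kappa x}$. Therefore

$$
\|\mathcal Au-\mathcal Af\|_{(0,\ell_1)}\le C\big(\|\mathcal L^{-1}(Bm_v)\|_{(0,\ell_1)}+\|m_g\|_\kappa\big).
$$

The first term is $O(\Lambda^{-n})$ by Lemma 1(iii) and Lemma 2, used with length $\ell_1$ and cutoff $\Lambda\sqrt{\ell/\ell_1}$. The second is at most $\frac32\|g\|\le C\epsilon$. Lemma 1(ii) finishes the proof. ∎

### 4.3. Attainable Bandwidth and Accuracy

Translate the window to $[d,d+L]$, with $d>0$ small, and put $\ell_1=L+2d$. Choose $v\in C_c^\infty(0,\infty)$ equal to $u_0$ on the window, enlarging $M$ if necessary. Darboux steps are local in $x$, a feature also exploited in [11]. Every transform of $v$ therefore agrees on the window with a member of $\mathcal D$, and Proposition 3 bounds $E$. Let $\zeta\in C_c^\infty(0,\ell_1)$ equal $1$ on the window, with $|\zeta|\le1$.

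*Proof of Theorem 1(a).* Take $\ell=\ell_1$ and $\Lambda=(1+\delta)k/2$, with $d,\delta>0$ so small that

$$
\theta^2=\frac{(1+\delta)^2\ell}{(1+\varepsilon)L}<1 .
$$

Then $\Lambda\le\theta\sqrt{S/\ell}$. The reflection $g$ of $\zeta f$ is a fixed smooth cutoff times a function with spectrum in $[-k,k]$. The Fourier transform of that function has $L^1$ norm at most $M\sqrt{2k}$.

Let $y=\kappa$ and $|\xi|>\Lambda$. Then $|2\lambda+\omega|\ge c|\xi|$ for $|\omega|\le k$. One integration by parts bounds the linear term of (9) by $C\sqrt k/|\xi|$ for all $x$. At $x=0$ there are no boundary terms, and two integrations bound it by $C\sqrt k/\xi^2$.

The nonlinear term is at most $\frac18\sup_x|m_g|^2\le\frac1{32}\sup_x|m_g|$. So $\sup_x|m_g|\le C\sqrt k/|\xi|$, and then $|m_g(0,\lambda)|\le Ck/\xi^2$. Thus $T_\Lambda(m_g)\le Ck^{-1/2}$, and Proposition 3 applies. ∎

*Proof of the upper bound in Theorem 1(b).* Fix $0<\tau'<\tau$. Put $\ell=d+\tau'$ and $\Lambda=(1+\delta)k/2$, with $d,\delta$ so small that $(1+\delta)^2\ell<\tau$. Then $\Lambda\le\theta\sqrt{S/\ell}$ for some $\theta<1$ and all large $k$.

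Let $g$ be the translated envelope restricted to $[d,\ell]$. By (9), the Weyl function of the reflection of $e^{ikx}g$ has modulus $|m_{\check g}(\lambda+k/2)|$. Its tail $T_\Lambda$ is at most $T_{\delta k/2}(m_{\check g})$, which tends to zero. Proposition 3 therefore approximates $e^{ikx}g$ on the whole window with vanishing error. In the original coordinates, $\limsup E^2\le\int_{\tau'}^L|f|^2$. Let $\tau'\to\tau$. Reflection gives the other integral. ∎

*Proof of Theorem 2(a).* Take $\ell=\ell_1$, $\Lambda=\frac12\sqrt{S/\ell}$ and an integer $n>r$. Let $f_\Lambda$ be the part of $f$ with frequencies in $[-\Lambda,\Lambda]$. Then $\|\zeta(f-f_\Lambda)\|\le M\Lambda^{-r}$, and summing over dyadic bands gives $\|(\zeta f_\Lambda)^{(n)}\|\le C\Lambda^{n-r}$. By Lemma 1(i) and (iii), the Weyl function of the reflection of $\zeta f$ has $T_\Lambda\le C\Lambda^{-r}$. Apply Proposition 3. ∎

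### 4.4. The Dark Interval Below Threshold

We return to the window $[0,L]$. The obstruction is that part of it cannot carry the frequency $k$ at all.

**Proposition 4.** *Let $k\to\infty$ along a sequence with $4S/k^2\to\tau\in[0,L)$. Suppose that $u_k\in\mathcal D$ and that $w_k=e^{-ikx}u_k$ converges weakly to $w$ in $L^2(0,L)$. Then $w$ vanishes on an interval of length $L-\tau$.*

The lower bound in Theorem 1(b) follows by taking near-minimizers, passing to a weakly convergent subsequence, and using weak lower semicontinuity of the norm.

*Proof. Step 1: the limiting Darboux matrix.* Let $\Phi_f(x,\lambda)$ be the fundamental matrix of (4) for the potential $f$, normalized at $x=0$. Define

$$
\Delta_k(x,\lambda)=e^{-ikxJ/2}\,D(x,\lambda-k/2)\,e^{ikxJ/2},\qquad v_k=e^{-ikx}u_0 .
$$

The intertwining property of $D$ becomes $\Phi_{w_k}(x)\Delta_k(0)=\Delta_k(x)\Phi_{v_k}(x)$.

For fixed $(x,\lambda)$, weak convergence of potentials implies convergence of $\Phi$. Indeed, each term of its Neumann series pairs a tensor power of the potential with a fixed $L^2$ kernel, and the series converges uniformly on bounded sets. Also $v_k\rightharpoonup0$.

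By (7) and (8), the functions $\Delta_k(0,\cdot)$ are eventually analytic and uniformly bounded on each compact set. Along a subsequence we therefore obtain an entire limit

$$
\Delta(x,\lambda)=\Phi_w(x,\lambda)\,\Delta(0,\lambda)\,e^{i\lambda xJ}.
$$

It is unitary for real $\lambda$, satisfies $\|\Delta\|\le1$ for $y\ge0$, and has $|\det\Delta|=e^{-2\tau y}$. The columns $\psi^1,\psi^2$ of $\Delta e^{-i\lambda xJ}$ solve (4) for $w$, and

$$
|\psi^1(x)|\le e^{yx},\qquad|\psi^2(x)|\le e^{-yx}\qquad(y\ge0). \tag{13}
$$

*Step 2: growth of the columns.* Let $\varphi_\pm$ solve (4) for $w$, with $\varphi_-(0)=(1,0)^T$ and $\varphi_+(L)=(0,e^{i\lambda L})^T$. Since $Q$ is anti-Hermitian, $|\varphi_\mp(x)|\le e^{\pm yx}$. Extend $w$ by zero and take $M\ge\|w\|$. The Wronskian $W=\det(\varphi_-,\varphi_+)$ equals $\exp\int_0^L\bar wm_w$, so Lemma 1(i) gives $\frac12\le|W|\le2$ for $y\ge\kappa$. Write

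$$
\psi^1=A_1\varphi_-+C_1\varphi_+,\qquad\psi^2=C_2\varphi_-+A_2\varphi_+ .
$$

The coefficients are quotients of Wronskians and are analytic in $\lambda$. Evaluating them at $x=0$ for $\psi^1$ and at $x=L$ for $\psi^2$, we get from (13)

$$
|A_1|,\ |A_2|,\ |C_1|\le2,\qquad|C_2|\le2e^{-2yL}.
$$

Now $\det\Delta=W(A_1A_2-C_1C_2)$ and $\tau<L$. Hence $|A_1A_2|\asymp e^{-2\tau y}$ uniformly on some half-plane $y\ge y_0$.

On that half-plane the functions $\log(2/|A_i|)$ are nonnegative and harmonic, and they are bounded on the boundary line. By the Herglotz representation, each is a nonnegative multiple of $y$ plus a bounded function. So

$$
|A_i|\asymp e^{-2x_iy},\qquad x_1,x_2\ge0,\quad x_1+x_2=\tau .
$$

For $x\in I=[x_1,L-x_2]$ and $y\ge y_0$, it follows that

$$
|\psi^1|\le Ce^{(x-2x_1)y},\qquad|\psi^2|\le Ce^{-(x+2x_2)y}.
$$

Thus $|\psi^1||\psi^2|\le C|\det\Delta|$ on $I$. By (13), this also holds for $0\le y\le y_0$.

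*Step 3: Liouville's theorem.* The matrix $\Pi=\Delta J\Delta^{-1}$ is entire in $\lambda$, and $\|\Pi\|\le C|\psi^1||\psi^2|/|\det\Delta|$. For $x\in I$ it is therefore bounded in the upper half-plane. It is bounded in the lower one because $\Pi(\bar\lambda)=\Pi(\lambda)^\dagger$. So it does not depend on $\lambda$.

The equation $\Pi_x=[-i\lambda J+Q,\Pi]$ now forces $[J,\Pi]=0$. Hence $\Pi=\pm J$ on $I$, and then $[Q,J]=0$. This means that $w=0$ on $I$. ∎

### 4.5. Smoothness and Height at Bounded Energy

**Proposition 5.** *Let $0<d<L/2$ and $\Lambda=4\sqrt{S/d}$. Suppose that $S$ is large, $u\in\mathcal D$ and $\|u\|_{(0,L)}\le M$. Then $|u|\le C\Lambda^{1/2}$ on $[d,L-d]$. Moreover, $u$ extends analytically to distance $h=(\log\Lambda)/(48\Lambda)$ from this interval, and $|u|\le\Lambda$ there.*

*Proof.* Let $Q_0$ be the potential matrix of the seed. For $|\lambda|>R$ put

$$
\Pi=D\,\frac{\lambda J+iQ_0}{\sqrt{\lambda^2+s^2}}\,D^{-1}=\begin{pmatrix}g&p\\q&-g\end{pmatrix},
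$$

where the root behaves like $\lambda$ at infinity. Then $\Pi^2=1$, $\Pi(\bar\lambda)=\Pi(\lambda)^\dagger$, and $\Pi=J+iQ/\lambda+O(\lambda^{-2})$ by (5). The equation $\Pi_x=[-i\lambda J+Q,\Pi]$ gives

$$
p_x=-2i\lambda p-2ug,\qquad q_x=2i\lambda q-2\bar ug,\qquad g^2=1-pq. \tag{14}
$$

For $|\lambda|\ge\Lambda\ge2R$, Eqs. (7) and (8) give $\|\Pi\|\le2e^{d|y|/2}$.

Fix $x_0\in[d,L-d]$, $|\lambda|\ge\Lambda$ and $y>0$, and let

$$
V=\max_{|x-x_0|\le d}e^{-y|x-x_0|}\max(|p|,|q|).
$$

Integrate the equation for $p$ from $x_0+d$ and the equation for $q$ from $x_0-d$. Using $|g|\le1+\max(|p|,|q|)$ and the Cauchy–Schwarz inequality, we get

$$
V\le2e^{-yd/2}+2M(2y)^{-1/2}(1+V).
$$

For $y\ge8M^2$ the last $V$ can be absorbed. For smaller $y$ we use the bound on $\|\Pi\|$, and for $y<0$ the symmetry. Altogether $|p|,|q|\le C(1+|y|)^{-1/2}$ at $x_0$.

Write $p=\sum_{j\ge1}p_j\lambda^{-j}$, and similarly for $q$. Integration over $|\lambda|=\Lambda$ gives $|p_j|,|q_j|\le C\Lambda^{j-1/2}$. Since $p_1=iu$, the first claim follows.

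Next consider the Banach algebra of series $F=\sum_{j\ge0}F_j\lambda^{-j}$ with norm $\|F\|_*=\sum|F_j|(2\Lambda)^{-j}$. On $[d,L-d]$ we have $\|p\|_*,\|q\|_*\le C\Lambda^{-1/2}$. Since $q_1=-i\bar u$, Eq. (14) is the autonomous system

$$
p_x=-2i\big(\lambda p-p_1\sqrt{1-pq}\big),\qquad q_x=2i\big(\lambda q-q_1\sqrt{1-pq}\big)
$$

on series without constant term. While both norms are at most $1/2$, the vector field is holomorphic and Lipschitz, with $\|p_x\|_*\le12\Lambda\|p\|_*$ and $\|q_x\|_*\le12\Lambda\|q\|_*$.

By Gronwall's inequality, along complex rays of length $h$ from $x_0$ the norms stay below $C\Lambda^{-1/2}e^{12\Lambda h}=C\Lambda^{-1/4}<1/2$. The solution therefore continues holomorphically to that disc, and $|u|=|p_1|\le2\Lambda\|p\|_*\le\Lambda$ there. The continuations from different centers agree by the identity theorem. ∎

*Proof of Theorem 2(b).* Let $u\in\mathcal D$. We may assume that $\|u-f\|_{(0,L)}\le M$, since $\rho_{\chi f}\le M$. Apply Proposition 5 with $2M$, choosing $d$ so that $\chi$ is supported in $(d,L-d)$.

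Extend $\chi$ by $\tilde\chi(x+iy)=\sum_{j\le n}\chi^{(j)}(x)(iy)^j/j!$, so that $\bar\partial\tilde\chi=O(|y|^n)$. Apply Green's formula in the strip of height $h$ on the side where $e^{-i\omega(x+iy)}$ decays. This gives

$$
|\widehat{\chi u}(\omega)|\le C_n\Lambda\big(e^{-h|\omega|}+|\omega|^{-n-1}\big).
$$

Consequently $\rho_{\chi u}(K'\Lambda)\le C\Lambda\big(h^{-1/2}\Lambda^{-K'/48}+\Lambda^{-n}\big)$, which is $O(S^{-r})$ for large fixed $K'$ and $n$. Finally, $\rho_{\chi f}\le\|u-f\|_{(0,L)}+\rho_{\chi u}$. ∎

*Proof of Theorem 3.* The upper bound is contained in Proposition 5. For the lower bound, take $F$ with $\|F\|=1/2$ and spectrum in $[-1,1]$, and let $k=\sqrt{S/L}$. Theorem 1(a) gives $u\in\mathcal D$ within $o(1)$ of $\sqrt k\,F(k(x-L/2))$. For large $S$ its norm on the window is at most $1$, while its norm on $|x-L/2|\le1/k$ is bounded below. Hence $|u|\ge c\sqrt k$ somewhere on that interval. ∎

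### 4.6. Role of the Modulated Nonlinearity

Prescribe two output profiles $f_1,f_2$ on $0\le t\le t_0$ at a distance $z_*$, and write $\sigma_*=\sigma(z_*)$. Put

$$
L=\sigma_*t_0,\qquad g_\pm(\sigma_*t)=(2\sigma_*)^{-1/2}e^{i\phi}\,\overline{(f_1\pm f_2)(t)} .
$$

The fields $u_\pm$ can be chosen independently. By (2) and the parallelogram law,

$$
\inf\sum_{j=1}^2\|q_j(z_*,\cdot)-f_j\|_{(0,t_0)}^2=E(g_+)^2+E(g_-)^2 .
$$

The chirp $e^{i\phi}$ is a fixed smooth unimodular factor. It can be absorbed into $\zeta$ in Sec. 4.3, into the envelope in Theorem 1(b), and into $\chi$ in Theorem 2(b). Both theorems therefore carry over to Eq. (1), for every smooth positive $\sigma$.

In particular, let both fields be rogue waves of order at most $N$ on the background $s$. The threshold for reproducing all pairs of bounded energy and large bandwidth $\omega$ is

$$
N_c=\frac{\omega^2t_0}{4s\,\sigma(z_*)}. \tag{15}
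$$

For the tones $f_j=c_je^{-i\omega t}$, with $N/N_c\to\alpha\in(0,1)$, the least squared error tends to the fraction $1-\alpha$ of the target energy. At fixed $s$, the modulation enters (15) only through its value at the output.

These results concern one cross-section and a finite window, and they impose no bound on the field outside it. We have not determined the order needed to follow a target over an interval of $z$. The exact limit in Theorem 1(b) also remains open for envelopes whose optimal interval lies in the interior.

## 5. Conclusions

We have extended the engineering of localized waves in Eq. (1) from a two-parameter family of shapes to arbitrary pairs of waveforms, and found the order that this requires. Solitons, Akhmediev breathers, Ma breathers and rogue waves obey the same laws when measured by $S=\sum\operatorname{Im}\lambda_j$. The bandwidth threshold is $S=k^2L/4$, and below it an interval of length $L-4S/k^2$ stays dark at the carrier frequency. Smoothness $r$ corresponds exactly to the error $O(S^{-r/2})$. At bounded energy in the window, the greatest interior height of a rogue wave grows like $N^{1/4}$, in contrast with the unconstrained factor $2N+1$.
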